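\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mtheorem}{Main Theorem}
\def\PG{\mathrm{PG}}
\def\B{\mathcal{B}}
\def\F{\mathbb{F}}

\title{Small minimal blocking sets of large span are linear:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Sziklai and Van de Voorde: if $s=p^e\geq 7$, then a small minimal blocking set $B$ of $\PG(n,s^h)$ with exponent $e$, whose span has dimension $h-1$, is $\F_s$-linear. The main step shows that a hyperplane containing at least $(|B|-s^h)/(s-1)$ points of $B$, but not all of them, is a R\'edei hyperplane. No condition relating $s$ and $h$ is needed.
\end{abstract}

\section{Introduction}

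Let $q=p^t$ with $p$ prime, and let $\PG(n,q)$ be the projective space of $\F_q^{n+1}$. A point set $B$ meeting all hyperplanes is a {\em blocking set}. It is {\em minimal} when none of its proper subsets meets all hyperplanes, and {\em small} when $|B|<3(q+1)/2$. Its {\em exponent} is the largest $e$ such that all hyperplanes meet $B$ in $1$ mod $p^e$ points. A {\em secant} is a line with at least two points of $B$, and a hyperplane $H$ with $|B\setminus H|=q$ is a {\em R\'edei hyperplane}.

For a subfield $\F_r$ of $\F_q$ and an $\F_r$-subspace $U\neq 0$ of $\F_q^{n+1}$, the set
$$\B(U)=\{\langle u\rangle_{\F_q} : u\in U,\ u\neq 0\}$$
is called {\em $\F_r$-linear}. It meets every subspace in $0$ or in $1$ mod $r$ points. If $U$ is spanned over $\F_r$ by two, respectively three, $\F_q$-independent vectors, then $\B(U)$ is a {\em subline}, respectively a {\em subplane}, of order $r$.

The {\em linearity conjecture} \cite{sziklai} asserts that every small minimal blocking set is linear. The following cases are the closest to our subject.
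\begin{itemize}
\item $B$ has a R\'edei hyperplane (see \cite{bbbss,ball} for the plane and \cite{stsz} for $n>2$).
\item $B$ spans a $t$-dimensional space (see \cite{szw}).
\item $n=2$, $t=3e$ and $p\geq 7$ (see \cite{polst}).
\item $n=2$ and $p^e\neq 3,4$ (see the recent preprint \cite{new}, which uses a long descent on polynomial matrices). By \cite{reduction}, the planar case implies the case $n>2$ when $p^e\geq t/e+11$.
\end{itemize}

We reprove the following result of Sziklai and Van de Voorde \cite{sv}.

\begin{mtheorem}
Let $q=s^h$, where $s=p^e\geq 7$. If a small minimal blocking set of $\PG(n,q)$ has exponent $e$ and its span has dimension $h-1$, then it is $\F_s$-linear.
\end{mtheorem}

The proof in \cite{sv} counts planes through $(s+1)$-secants and builds $U$ by induction on the dimension. It relies on earlier theorems about sublines, numbers of secants, projections and unique reducibility, and its final lemma assumes $h>3$ and $s>5h-11$. The proof below needs neither these assumptions nor any of the results listed above.

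The plan is as follows. If secants only meet in points of $B$, then $B$ is linear for elementary reasons. Otherwise, the hypothesis on the span gives a hyperplane with $2s^{h-2}$ or more points of $B$. Lemma~\ref{gap}, which is the new ingredient, shows that this is a R\'edei hyperplane, and then the affine part of $B$ is easily seen to be an $\F_s$-subspace.

\section{Intersections of a small minimal blocking set with subspaces}

In all lemmas, $q=s^h$ with $s=p^e\geq 7$, and we make the following assumption. It does not yet relate $n$ to $h$.
\begin{itemize}
\item[] $B$ is a small minimal blocking set that spans $\PG(n,q)$, $n\geq 2$, and meets every hyperplane in $1$ mod $s$ points.
\end{itemize}
Write $|B|=q+\kappa$. Then $1\leq\kappa<(q+3)/2$, so
\begin{equation}\label{room}
\kappa+1<q\qquad\text{and}\qquad \kappa+|B|/s<q.
\end{equation}
We often use the fact that a polynomial of degree less than $q$ which vanishes at all $\F_q$-points is zero.

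Choose a vector $b$ for each point of $B$, and let $X=(X_0,\dots,X_n)$. For a subspace $\Sigma$, put
$$R_\Sigma(X)=\prod_{b\in B\cap\Sigma} b\cdot X .$$
For the whole space, this is the R\'edei polynomial $R$ of $B$. All these forms are squarefree, and $R$ vanishes on $\F_q^{n+1}$ because $B$ is a blocking set.

Call a form $\Phi$ {\em thin} if each of its monomials is a variable times an $s$-th power. Equivalently, $\Phi=\sum_i X_i\Phi_i^s$ for forms $\Phi_i$ of degree $(\deg\Phi-1)/s$. In that case $\partial\Phi/\partial X_i=\Phi_i^s$.

The first lemma starts from the decomposition of $R$ used by Blokhuis \cite{blok} and Sz\H{o}nyi \cite{szonyi}. For $n=2$, the thinness of $R$ also follows from the determinantal formula for $R$ in \cite{new}.

\begin{lemma}\label{thin}
Let $\Sigma$ be a subspace that meets $B$, and choose coordinates so that $\Sigma$ is spanned by the first $l+1$ base points. Then $R_\Sigma$ is thin. In particular, $R$ is thin in every coordinate system, and $|B\cap\Sigma|\equiv 1$ and $\kappa\equiv 1\pmod s$.
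\end{lemma}

\begin{proof}
Division by the polynomials $X_i^q-X_i$ gives $R=\sum(X_i^q-X_i)F_i$ with $\deg F_i\leq\kappa$. Taking the terms of highest degree, we get $R=\sum X_i^qG_i$ for a vector $G=(G_0,\dots,G_n)$ of forms of degree $\kappa$. The form $X\cdot G(X)$ agrees with $R$ on $\F_q^{n+1}$, so it is zero by (\ref{room}). Hence, for $x,y\in\F_q^{n+1}$,
$$R(x+Ty)=(T^q-T)\; y\cdot G(x+Ty).$$
Suppose the left-hand side is nonzero. Then $x$ and $y$ are independent, and it splits into linear factors over $\F_q$. The multiplicity of $\tau\in\F_q$ as a root is the number of points of $B$ in the hyperplane with coordinates $x+\tau y$, which is $1$ mod $s$. So, in all cases, $y\cdot G(x+Ty)$ is a polynomial in $T^s$.

Let $Y$ and $Z$ be vectors of new variables. The coefficient of each power of $T$ in $Y\cdot G(X+TY)$ has degree $\kappa+1<q$ in $(X,Y)$. Therefore
$$Y\cdot\bigl(G(X+TY)-G(X)\bigr)\equiv 0\pmod{T^s}$$
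holds identically. Replacing $X$ by $X+TZ$ and $Y$ by $Y-Z$ gives
$$(Y-Z)\cdot\bigl(G(X+TY)-G(X+TZ)\bigr)\equiv 0\pmod{T^s}.$$
For $2\leq j<s$, consider the terms of degree $j$ in $T$ and degree $1$ in $Z$. None of them comes from $G(X+TZ)$, so $Z\cdot G(X+TY)$ has no term in $T^j$. The same then holds for each $G_i(X+TY)$, and hence for $R(X+TY)$. In other words, $R(X+Y)$ has no terms of degree $2,\dots,s-1$ in $Y$.

Let $\prod X_i^{\alpha_i}$ occur in $R$. If $\alpha_i\equiv j\pmod s$ with $2\leq j<s$, then $\binom{\alpha_i}{j}\equiv 1\pmod p$, so the coefficient of $Y_i^j$ in $R(X+Y)$ is nonzero. If $\alpha_i\equiv\alpha_{i'}\equiv 1\pmod s$ with $i\neq i'$, then the coefficient of $Y_iY_{i'}$ is nonzero. Both are impossible, so every monomial of $R$ is an $s$-th power times at most one variable.

The part of $R$ of highest degree in $X_{l+1},\dots,X_n$ is $R_\Sigma(X_0,\dots,X_l)$ times a nonzero form in $X_{l+1},\dots,X_n$. So the monomials of $R_\Sigma$ have the same property. As $R_\Sigma$ is homogeneous, it is either thin or an $s$-th power. It is squarefree and nonconstant, so it is thin.
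\end{proof}

\subsection{The intersection with lines}

By Lemma~\ref{thin}, a secant has either $s+1$ or at least $2s+1$ points of $B$. We call it {\em short} or {\em long} accordingly. Part (i) of the next lemma is due to Sziklai \cite{sziklai}, and the count in (ii) is also used in \cite{sv}.

\begin{lemma}\label{lines}
\begin{itemize}
\item[(i)] A short secant meets $B$ in a subline of order $s$.
\item[(ii)] If a subspace $\Sigma$ contains $v$ points of $B$, and $P\in B\setminus\Sigma$, then $\langle\Sigma,P\rangle$ contains at least $sv+1$ points of $B$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose coordinates so that $X_0$, $X_1$ and $X_0-X_1$ divide $R_L$, where $L$ is the secant. Being thin of degree $s+1$, the form $R_L$ is a scalar multiple of $X_0^sX_1-X_0X_1^s$. The factors of this form are the points of $\PG(1,s)$.

(ii) Each of the $v$ lines joining $P$ to $B\cap\Sigma$ has at least $s$ points of $B$ besides $P$.
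\end{proof}

The next lemma is the usual second moment count; see \cite{szonyi,szw,reduction} for sharper bounds.

\begin{lemma}\label{size}
We have $\kappa<q/(s-2)$. If $n=2$ and $h=3$, then there is a long secant.
\end{lemma}

\begin{proof}
Put $\theta_i=(q^{i+1}-1)/(q-1)$, and $m_H=|B\cap H|$ for each hyperplane $H$. Double counting gives $\sum(m_H-1)=|B|\theta_{n-1}-\theta_n=\kappa\theta_{n-1}-1$ and $\sum m_H(m_H-1)=|B|(|B|-1)\theta_{n-2}$. Hence
$$0\leq\sum_H(m_H-1)(m_H-1-s)=|B|(|B|-1)\theta_{n-2}-(s+1)(\kappa\theta_{n-1}-1).$$
Since $\kappa\theta_{n-1}-1\geq\kappa q\theta_{n-2}$, we get $(s+1)\kappa q<(q+\kappa)^2<q^2+3\kappa q$, which is the bound.

Suppose $n=2$, $q=s^3$ and all secants are short. Then the sum above is zero. With $\kappa=1+sc$, this equation reads
$$c(c-1)=s^2(s-1)(c-s-1).$$
So $c>1$, and the prime power $s^2$ divides $c$ or $c-1$. This gives $\kappa>q$, a contradiction.
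\end{proof}

\subsection{The intersection with planes}

We distinguish two cases, according to whether secants can meet outside $B$. The first case is a classical argument. As in \cite{sv}, the vector space is assembled from the sublines through one point.

\begin{lemma}\label{veblen}
If no two secants meet in a point outside $B$, then $B$ is $\F_r$-linear for some $r\geq s$.
\end{lemma}

\begin{proof}
A plane spanned by three points of $B$ meets $B$ in a projective plane, whose lines are given by the secants. As is well known, such a subset of $\PG(2,q)$ is a subplane over a subfield.

Fix a point $P=\langle v\rangle$ of $B$. It lies on at least two secants, and any two of them span a plane as above. So all secants $L$ through $P$ meet $B$ in sublines of one order $r\geq s$. Write $B\cap L=\B(U_L)$, where $U_L$ is a $2$-dimensional $\F_r$-space containing $v$. This space is unique: if $\langle v,u\rangle_{\F_r}$ and $\langle v,\alpha u\rangle_{\F_r}$ give the same subline, then the point $\langle v+\alpha u\rangle$ shows that $\alpha\in\F_r$.

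Let $U$ be the union of the spaces $U_L$, so that $B$ is the set of points spanned by the nonzero vectors of $U$. For distinct secants $L,M$ through $P$, write $B\cap\langle L,M\rangle=\B(W)$, where $W$ is a $3$-dimensional $\F_r$-space containing $v$. By uniqueness, the $2$-dimensional subspaces of $W$ through $v$ are the spaces $U_K$ of the secants $K$ through $P$ in this plane. Hence $U_L+U_M=W\subseteq U$, and $U$ is an $\F_r$-space.
\end{proof}

The second case is a weak form of \cite[Lemma 8(iii)]{sv}.

\begin{lemma}\label{plane}
If all secants are short, and two secants $L,M$ meet in a point outside $B$, then the plane $\Pi=\langle L,M\rangle$ contains more than $2s^2$ points of $B$.
\end{lemma}

\begin{proof}
Let $K$ join a point of $B\cap L$ to a point of $B\cap M$. The sublines $B\cap L$ and $B\cap K$ have a common point, so they lie in a subplane $\Pi_0$ of order $s$. We have $B\cap\Pi\neq\Pi_0$, because $L$ and $M$ meet outside $B$. Also $|B\cap\Pi|\geq s^2+s+1$ by Lemma~\ref{lines}(ii). So there is a point $S\in B\cap\Pi$ outside $\Pi_0$.

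At most one line through $S$ contains two points of $\Pi_0$, and $S\notin L\cup K$. Hence the $2s+1$ points of $B\cap(L\cup K)$ lie on at least $2s$ different secants through $S$. Each has $s$ points of $B$ besides $S$.
\end{proof}

\subsection{The intersection with hyperplanes}\label{hyp}

Given a hyperplane $H$, we take it as the hyperplane at infinity and write $X=(Y,T)$, where now $Y=(X_0,\dots,X_{n-1})$. The points of $B\setminus H$ are the vectors $(a,1)$ with $a$ in a set $A\subseteq\F_q^n$, and
$$R=R_H(Y)\,R_A(Y,T),\qquad\text{where}\quad R_A=\prod_{a\in A}(T+a\cdot Y).$$
Call $y\in\F_q^n$ {\em free} if $R_H(y)\neq 0$. Free vectors exist, since $B\cap H$ is not a blocking set by minimality. If $y$ is free and $\tau\in\F_q$, then the hyperplane with coordinates $(y,\tau)$ misses $B\cap H$. It contains $1+sk_\tau$ points of $B\setminus H$ for some $k_\tau\geq 0$, and so
\begin{equation}\label{pencil}
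R_A(y,T)=(T^q-T)\,g_y(T)^s,\qquad\text{where}\quad g_y=\prod_{\tau\in\F_q}(T-\tau)^{k_\tau}.
\end{equation}
In particular, $|A|=q+sk$ with $k=\deg g_y$, and $|B\cap H|=\kappa-sk$. Thus $H$ is a R\'edei hyperplane exactly when $k=0$.

The following lemma is the heart of the proof. The polynomial $F$ in it is the one used by Sz\H{o}nyi \cite{szonyi} to prove his $1$ mod $p$ theorem.

\begin{lemma}\label{gap}
If $(s-1)|B\cap H|\geq\kappa-1$, then $H$ is a R\'edei hyperplane.
\end{lemma}

\begin{proof}
Put $\mu=|B\cap H|$. Let $F(Y,T)$ be the quotient of $R_A$ on division by $T^q$. It is a form of degree $sk$, monic in $T$. As $sk+1<q$, equation (\ref{pencil}) gives $F(y,T)=g_y(T)^s$ for all free $y$.

We first show that $F$ is an $s$-th power. The form $R_HF$, of degree $\kappa$, is the quotient of $R$ on division by $T^q$. So it is thin, and by Lemma~\ref{thin} we can write
$$R_HF=\sum X_iC_i^s,\qquad R_H=\sum X_iE_i^s,\qquad R=\sum X_iD_i^s .$$
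Differentiating the first two equations gives $C_i^s\equiv FE_i^s\pmod{R_H}$. Hence $R_H$ divides $(C_iE_j-C_jE_i)^s$ for all $i,j$. Being squarefree, it divides $C_iE_j-C_jE_i$. But this form has degree $(\kappa+\mu-2)/s<\mu$, so it is zero. Thus there is a rational function $f$ with $C_i=fE_i$ for all $i$, and then $F=f^s$. It follows that $f$ is a form of degree $k$, monic in $T$, and that $f(y,T)=g_y(T)$ for all free $y$.

Next we show that $f$ divides every $D_i$. Let $y$ be free and $\tau\in\F_q$. At $Y=y$, exactly $1+sk_\tau$ of the linear factors of $R$ become $T-\tau$. By the product rule, $(T-\tau)^{sk_\tau}$ divides
$$\frac{\partial R}{\partial X_i}(y,T)=D_i(y,T)^s.$$
So $f(y,T)$ divides $D_i(y,T)$. Let $\rho_i(Y,T)$ be the remainder of $D_i$ on division by $f$ with respect to $T$. Then $\rho_i(y,T)=0$ for all free $y$, so $R_H\rho_i$ vanishes on $\F_q^{n+1}$. Its degree is at most $\mu+(|B|-1)/s$, which is less than $q$ by (\ref{room}). Hence $\rho_i=0$.

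Therefore $f^s$ divides $\sum X_iD_i^s=R$. Since $R$ is squarefree, $k=0$.
\end{proof}

\section{The proof of the main theorem}

The next lemma belongs to the known theory of blocking sets of R\'edei type \cite{bbbss,ball,stsz}. In the range that we need, Lemma~\ref{lines}(i) gives it a quick proof.

\begin{lemma}\label{redei}
Let $H$ be a R\'edei hyperplane.
\begin{itemize}
\item[(i)] Every secant contains a point of $B\cap H$.
\item[(ii)] If $\kappa>q/s$, then $B$ is $\F_s$-linear.
\end{itemize}
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{hyp}. Here $\deg R_H=\kappa$, and $R_A(y,T)=T^q-T$ for all free $y$.

(i) A secant not contained in $H$ contains two points $a\neq a'$ of $A$. Since $T^q-T$ has simple roots, no $y$ with $(a-a')\cdot y=0$ is free. So $R_H$ vanishes at all such $y$. As $\kappa<q$, the linear form $(a-a')\cdot Y$ divides $R_H$. Thus the point $(a-a',0)$ of the secant is in $B$.

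(ii) Take any point of $A$ as the origin. For $\kappa<j<q$, let $c_j(Y)$ be the coefficient of $T^j$ in $R_A$. The form $R_Hc_j$ vanishes on $\F_q^n$ and has degree $\kappa+q-j<q$, so $c_j=0$. Hence, for $\lambda\in\F_s^*$, the polynomial
$$\Delta(T)=R_A(Y,\lambda T)-\lambda R_A(Y,T)$$
over the domain $\F_q[Y]$ has degree at most $\kappa$. For $a\in A$, we have $\Delta(-a\cdot Y)=0$ if and only if $\lambda a\in A$.

Suppose that $N$ of the $\kappa$ lines joining the origin to $B\cap H$ are short. Then
$$(s-1)N+(2s-1)(\kappa-N)\leq q-1<s\kappa,$$
so $N>(s-1)\kappa/s$. These short secants carry $(s-1)N>\kappa$ nonzero points of $A$. For each such point $a$, Lemma~\ref{lines}(i) shows that $\F_s a\subseteq A$. So $\Delta$ has more than $\kappa$ roots. Hence $\Delta=0$ and $\lambda A=A$.

The origin was an arbitrary point of $A$, so $a+\lambda(a'-a)\in A$ for all $a,a'\in A$ and $\lambda\in\F_s$. Since $s>2$ and $0\in A$, the set $A$ is an $\F_s$-subspace. By (i), the points $(a,0)$ with $0\neq a\in A$ lie in $B$. Conversely, each point of $B\cap H$ has this form, because its join with the origin contains a further point of $A$. Therefore $B=\B(A\times\F_s)$.
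\end{proof}

\begin{mtheorem}
Let $q=s^h$, where $s=p^e\geq 7$. If a small minimal blocking set of $\PG(n,q)$ has exponent $e$ and its span has dimension $h-1$, then it is $\F_s$-linear.
\end{mtheorem}

\begin{proof}
Let $B$ be the blocking set. If it lies in a line, then it is that line, which is $\F_s$-linear. Otherwise we replace the ambient space by $\langle B\rangle$. Then the assumption of Section~2 holds with $n=h-1\geq 2$.

If no two secants meet outside $B$, then $B$ is $\F_r$-linear with $r\geq s$ by Lemma~\ref{veblen}. All hyperplanes of the original space then meet $B$ in $1$ mod $r$ points, so $r=s$ by the definition of the exponent. We may therefore assume that two secants $L$ and $M$ meet in a point $Q\notin B$.

We first show that $\kappa>q/s$. Choose $h$ independent points of $B$, the first two on $L$ and the third on $M$. Let $H_0$ be the hyperplane spanned by all of them except the third. It meets $M$ only in $Q$, so it is not a R\'edei hyperplane, by Lemma~\ref{redei}(i). By Lemma~\ref{lines}(ii), it contains at least $1+s+\dots+s^{h-2}$ points of $B$. Lemma~\ref{gap} now gives
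$$s^{h-1}-1\leq(s-1)|B\cap H_0|<\kappa-1,$$
as required.

It remains to find a R\'edei hyperplane. If there is a long secant, then it has more than $2s$ points of $B$. If there is none, then $h\geq 4$ by Lemma~\ref{size}, and the plane $\langle L,M\rangle$ has more than $2s^2$ points of $B$ by Lemma~\ref{plane}. In either case, repeated use of Lemma~\ref{lines}(ii) gives a hyperplane $H$ with $|B\cap H|\geq 2s^{h-2}$. Since $2(s-1)(s-2)>s^2$ for $s\geq 7$, Lemma~\ref{size} gives
$$(s-1)|B\cap H|>\frac{q}{s-2}>\kappa .$$
By Lemma~\ref{gap}, $H$ is a R\'edei hyperplane, and by Lemma~\ref{redei}(ii), $B$ is $\F_s$-linear.
\end{proof}

We also obtain the corollary of \cite{sv}, with $p\geq 7$ in place of $p>5t-11$.

\begin{corollary}
For a prime $p\geq 7$, every small minimal blocking set of $\PG(n,p^t)$ whose span has dimension $t-1$ is $\F_p$-linear.
\end{corollary}

\begin{proof}
By \cite[Theorem 2.7]{szw}, a small minimal blocking set meets every hyperplane in $1$ mod $p$ points. So the proof above applies with $s=p$ and $h=t$. The maximality of the exponent was used only to get $r=s$, and an $\F_r$-linear set is $\F_p$-linear in any case.
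\end{proof}

\end{document}
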